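# A short proof that p-convolution algebras determine the group and the exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardella and Thiel proved that, for $p\ne2$, the algebras of $p$-pseudofunctions, $p$-pseudomeasures and $p$-convolvers of a nontrivial locally compact group determine the group, and determine $p$ up to conjugacy. We give a short, complete proof. It uses only basic facts about Haar measure and the Riesz–Thorin theorem.

## 1. Introduction

Let $G$ be a locally compact Hausdorff group with identity $e$ and a left Haar measure, and let $1\le p<\infty$. On complex $L^p(G)$ put
$$
\lambda_p(s)\xi(x)=\xi(s^{-1}x),\qquad R_s\xi(x)=\xi(xs),\qquad \lambda_p(f)\xi=f*\xi ,
$$
for $s\in G$ and $f\in L^1(G)$.

The algebra $CV_p(G)$ consists of the bounded operators commuting with every $R_s$. The algebra $PF_p(G)$ is the norm closure of $\lambda_p(L^1(G))$. For $p>1$, its weak\* closure is $PM_p(G)$. We set $PM_1(G)=CV_1(G)$.

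**Theorem.** *Let $G,H$ be locally compact groups, and let $p,q\in[1,\infty)$ be not both equal to $2$. Suppose that*
$$
A\in\{PF_p(G),PM_p(G),CV_p(G)\}\quad\text{and}\quad B\in\{PF_q(H),PM_q(H),CV_q(H)\}
$$
*are isometrically isomorphic Banach algebras. Then $G\cong H$ as topological groups. Unless the groups are trivial, $p=q$ or $1/p+1/q=1$.*

This is Theorem A of Gardella and Thiel [GT1], with $A$ and $B$ allowed to be of different types. The proviso on trivial groups is not stated there, but it is necessary: for the trivial group all these algebras equal $\mathbb C$.

### Previous proofs

The case $p=q=1$ is due to Wendel [W1] for $L^1(G)$, and to Johnson [J] and Strichartz [S1] for measure algebras. The only proof of the general theorem that I know is that of [GT1]. It has three parts.

1. **Isometries.** For $p\neq2$, the invertible isometries in $CV_p(G)$ are multiples of translations. This is a theorem of Wendel [W2] for $p=1$, and of Strichartz [S2] and Parrott [P] in general. In [GT1] it is derived from Radon–Nikodym and Banach–Lamperti theorems for measure algebras and a lifting theorem for Boolean automorphisms. Kuznetsova and Zadeh [KZ, §2] give a shorter derivation, which invokes Lamperti's structure theorem and the description of multipliers of $L^1$ by measures. For discrete groups see also [G, §5].

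2. **Topology.** The topology of $G$ is recovered by two separate arguments. For $PM_p$ and $CV_p$, the argument uses dual Banach algebras and a theorem of Megrelishvili on operator topologies. For $PF_p$, it uses the strict topology.

3. **Exponent.** The assertion about $p$ and $q$ is imported from [GT2], where it follows from a stronger theorem about representations on $L^q$-spaces. That proof uses functoriality for subgroups and the theory of spectral configurations. It treats $\mathbb Z$, finite cyclic groups and $q=2$ separately.

### What is new

The contribution of this note is the proof, which simplifies all three parts and assumes none of the results just listed.

1. One pointwise inequality shows that an isometric convolver $U$ maps $C_c(G)$ to continuous functions, and also that $\{f:Uf(e)=0\}$ is an ideal. A common zero of this ideal gives the translation. No structure theorem for isometries or multipliers is needed.

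2. One argument in the one-point compactification of $H$ recovers the topology for all three algebras, including the exponent $1$.

3. One number, the supremum of $\|\exp((v-v^{-1})/4)\|$ over the unimodular multiples $v$ of translations, determines $|1/p-1/2|$ for every nontrivial group. No subgroups are involved.

Several ingredients are borrowed. Recovering a group from isometric multipliers is Wendel's idea [W2]. The disjointness criterion in Lemma 1 is Lamperti's [L], and inequality (1) is familiar for disjointness preserving operators [A]. Proving continuity by compactness and multiplication by $\lambda_p(f)$ is adapted from [GT1, §5]. Interpolation is also used to compare exponents in [GT2].

We use the Riesz–Thorin theorem [F, Theorem 6.27] in the following form. If $1\le a<2$ and a linear map $T$ on $L^a+L^2$ is bounded on both $L^a$ and $L^2$, then its operator norms satisfy
$$
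\|T\|_{b}\le\|T\|_{a}^{1-\tau}\,\|T\|_{2}^{\tau}
\qquad\text{for}\quad \frac1b=\frac{1-\tau}a+\frac\tau2,\quad 0\le\tau\le1 .
$$

## 2. Isometric convolvers

Put $\Gamma_p(G)=\{c\lambda_p(s):c\in\mathbb T,\ s\in G\}$. As an abstract group, this is $\mathbb T\times G$.

**Lemma 1** (Wendel, Strichartz, Parrott). *If $p\ne2$, every isometry $U\in CV_p(G)$ belongs to $\Gamma_p(G)$.*

*Proof.* **(a) A pointwise inequality.** For $p<2$ and $z,w\in\mathbb C$, the parallelogram law and the concavity of $t^{p/2}$ give
$$
|z+w|^p+|z-w|^p\le 2\big(|z|^2+|w|^2\big)^{p/2}\le 2|z|^p+2|w|^p .
$$
For $p>2$ both inequalities are reversed. In either case the second is strict unless $zw=0$. Integrating, we see that $\xi\eta=0$ a.e. if and only if
$$\|\xi+\eta\|_p^p+\|\xi-\eta\|_p^p=2\|\xi\|_p^p+2\|\eta\|_p^p.$$
Hence $U$ maps disjointly supported functions to disjointly supported functions.

Let $m=\sum m_k1_{E_k}$, where $(E_k)$ is a finite Borel partition of $G$, and let $\xi\in L^p(G)$. The functions $U(1_{E_k}\xi)$ are disjointly supported and have sum $U\xi$. Therefore
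$$
|U(m\xi)|\le\|m\|_\infty\,|U\xi|\quad\text{a.e.}\tag{1}
$$
By uniform approximation, (1) holds for every bounded Borel function $m$.

**(b) $Uf$ is continuous for $f\in C_c(G)$.** For $h\in C_c(G)$ we have $\xi*h=\int h(t^{-1})R_t\xi\,dt$. So $U(\xi*h)=(U\xi)*h$, which is a continuous function.

By uniform continuity of $f$, there are $h_n\in C_c(G)$ such that $f_n=f*h_n$ converges uniformly to $f$, with all $f_n$ supported in one compact set $K$. Choose also $\xi,h\in C_c(G)$ with $\int h(t^{-1})\,dt=1$ and $\xi=1$ on $K(\operatorname{supp}h)^{-1}$. Then $g=\xi*h$ equals $1$ on $K$, so $f_n-f_k=(f_n-f_k)g$. By (1),
$$
|Uf_n-Uf_k|\le\|f_n-f_k\|_\infty\,|Ug| .
$$
Both sides are continuous, so this holds everywhere, and $(Uf_n)$ converges locally uniformly. It also converges to $Uf$ in $L^p$. Thus $Uf$ has a continuous representative, which we use from now on.

**(c) Evaluation at $e$.** Define a linear functional on $C_c(G)$ by $\ell(f)=Uf(e)$. Then $Uf(x)=\ell(R_xf)$, so $\ell\neq0$. By (1), $\ker\ell$ is an ideal of $C_c(G)$ under pointwise multiplication.

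The functions in this proper ideal have a common zero. Otherwise, for any $f\in C_c(G)$, compactness would give $g_1,\dots,g_n\in\ker\ell$ with $g=\sum|g_k|^2>0$ on $\operatorname{supp}f$, and then $f=(f/g)g\in\ker\ell$.

Call the common zero $s^{-1}$. Evaluation at $s^{-1}$ vanishes on $\ker\ell$, so $\ell(f)=cf(s^{-1})$ for a constant $c$. Hence
$$Uf(x)=\ell(R_xf)=cf(s^{-1}x).$$
By density $U=c\lambda_p(s)$, and $|c|=1$ because $U$ is an isometry. ∎

If $s\ne e$, then $\|c\lambda_p(s)-1\|\ge1$, as one sees by testing on a function of small support. Lemma 1 therefore gives:
$$
\text{for }p\ne2,\text{ every isometry }u\in CV_p(G)\text{ with }\|u-1\|<1\text{ is a scalar.}\tag{2}
$$

## 3. A number that detects the exponent

For $1\le r<\infty$ and $v\in\Gamma_r(G)$, define
$$
E(v)=\exp\frac{v-v^{-1}}4,\qquad N_G(r)=\sup_{v\in\Gamma_r(G)}\|E(v)\| .
$$
Then $E(v)^{-1}=E(-v)$ and $\|E(v)-1\|\le\exp(1/2)-1<1$. In particular, $N_G(r)$ is finite. For $r=2$, the operator $v-v^{-1}$ is skew-adjoint, so $E(v)$ is unitary.

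Since $1/2<\log2$, the logarithm series recovers $(v-v^{-1})/4$ from $E(v)$. For $v=i\lambda_r(s)$ with $s\ne e$, the operator $v-v^{-1}=i(\lambda_r(s)+\lambda_r(s^{-1}))$ is not a scalar. Consequently:
$$
\text{for }s\ne e,\text{ the operator }u=E(i\lambda_r(s))\text{ is not a scalar, and }\|u-1\|<1.\tag{3}
$$

**Lemma 2.** *If $G$ is nontrivial and $N_G(p)=N_G(q)$, then $p=q$ or $1/p+1/q=1$.*

*Proof.* Let $r,r'\in(1,\infty)$ be conjugate. The transpose of $c\lambda_r(s)$ is $c\lambda_{r'}(s^{-1})$, and transposition preserves norms and commutes with $E$. So $N_G(r)=N_G(r')$, and it suffices to show that $N_G$ is strictly decreasing on $[1,2]$.

Let $1\le a<b\le2$. We have $N_G(a)>1$. Otherwise every $E(v)$ with $v\in\Gamma_a(G)$ would be a contraction with contractive inverse $E(-v)$, hence an isometry, contradicting (2) and (3).

For fixed $c$ and $s$, the operator $E(c\lambda_r(s))$ is given by the same absolutely convergent series of translations for every $r$. Write $1/b=(1-\tau)/a+\tau/2$ with $0<\tau\le1$. Since $N_G(2)=1$, Riesz–Thorin gives
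$$
N_G(b)\le N_G(a)^{1-\tau}<N_G(a).\qquad∎
$$

## 4. Proof of the theorem

Let $\Phi:A\to B$ be an isometric isomorphism. The algebra $A$ is one-dimensional exactly when $G$ is trivial, and likewise for $B$ and $H$. So we may assume that both groups are nontrivial. By symmetry, assume $p\ne2$.

### Step 1. We may assume that the algebras contain the translations

Let $(f_j)$ be the usual approximate identity of $L^1(G)$. The contractions $\lambda_p(s)\lambda_p(f_j)\in PF_p(G)$ converge strongly to $\lambda_p(s)$, and hence weak\* when $p>1$. So $PM_p(G)$ and $CV_p(G)$ already contain $\lambda_p(G)$. Taking $s=e$ also shows that the vectors $\lambda_p(f)\xi$ are dense in $L^p(G)$.

To cover $PF_p(G)$, we make the standard passage to multipliers. Put
$$\widehat A=\{T\in CV_p(G):TA\subseteq A\},$$
and define $\widehat B$ likewise. Then $\widehat A$ is a closed algebra containing $A$ and $\lambda_p(G)$.

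Let $(a_j)$ be a contractive approximate identity of $A$, namely $1$ or $(\lambda_p(f_j))$. For $T\in\widehat A$, the operators $\Phi(Ta_j)$ have norm at most $\|T\|$, and $\Phi(Ta_j)\Phi(a)\to\Phi(Ta)$ for all $a\in A$. The vectors $\Phi(a)\xi$ are dense in $L^q(H)$. Hence $\Phi(Ta_j)$ converges strongly to an operator $\widehat\Phi(T)\in CV_q(H)$ with
$$
\|\widehat\Phi(T)\|\le\|T\|,\qquad \widehat\Phi(T)\Phi(a)=\Phi(Ta)\quad(a\in A).
$$
The last identity determines $\widehat\Phi(T)$. It shows that $\widehat\Phi$ is a homomorphism into $\widehat B$, and that the same construction for $\Phi^{-1}$ gives its inverse. Both maps are contractive, so $\widehat\Phi$ is an isometric isomorphism.

Replace $A,B,\Phi$ by $\widehat A,\widehat B,\widehat\Phi$. From now on we use only that $A$ and $B$ are closed algebras with
$$
\lambda_p(G)\cup PF_p(G)\subseteq A\subseteq CV_p(G),\qquad
\lambda_q(H)\cup PF_q(H)\subseteq B\subseteq CV_q(H).\tag{4}
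$$

### Step 2. The abstract group

Both $\Phi$ and $\Phi^{-1}$ preserve invertible isometries, since these are the elements $u$ with $\|u\|=\|u^{-1}\|=1$.

If $q=2$, then by (3) the algebra $B$ contains a nonscalar unitary $u$ with $\|u-1\|<1$, and $\Phi^{-1}(u)$ contradicts (2). So $q\ne2$.

Lemma 1 now gives $\Phi(\Gamma_p(G))=\Gamma_q(H)$. Since $\Phi$ fixes the scalars, there are a group isomorphism $\theta:G\to H$ and a map $\chi:G\to\mathbb T$ with
$$
\Phi(\lambda_p(s))=\chi(s)\,\lambda_q(\theta(s))\qquad(s\in G).
$$

### Step 3. The topology

We show that $\theta$ is continuous at $e$. Let $s_j\to e$ be a net in $G$. The space $\mathbb T\times(H\cup\{\infty\})$ is compact. So it suffices to assume that $(\chi(s_j),\theta(s_j))$ converges there to some $(c,t)$, and to prove that $t=e$.

Put $W=c\lambda_q(t)\in B$, with the convention $\lambda_q(\infty)=0$. For $k\in C_c(H)$ and $\eta\in L^q(H)$, the function $y\mapsto\int k\cdot\lambda_q(y)\eta$ belongs to $C_0(H)$. This is clear for $\eta\in C_c(H)$, and follows in general by density and Hölder's inequality. Hence
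$$
\int k\cdot\Phi(\lambda_p(s_j))\eta\ \longrightarrow\ \int k\cdot W\eta .\tag{5}
$$
On the other hand, for $f\in L^1(G)$ and $b=\Phi(\lambda_p(f))$,
$$
\|\Phi(\lambda_p(s_j))\,b-b\|=\|\lambda_p(s_j)\lambda_p(f)-\lambda_p(f)\|\le\|\lambda_1(s_j)f-f\|_1\longrightarrow0 .
$$
Taking $\eta$ in the range of $b$ in (5), we get $Wb=b$. Therefore $\Phi^{-1}(W)\lambda_p(f)=\lambda_p(f)$ for every $f\in L^1(G)$. The vectors $\lambda_p(f)\xi$ are dense, so $\Phi^{-1}(W)=1$. Thus $W=1$ and $t=e$.

So $\theta$ is continuous. The same argument for $\Phi^{-1}$ shows that $\theta^{-1}$ is continuous, and $G\cong H$ as topological groups.

### Step 4. The exponent

The isometry $\Phi$ maps $\Gamma_p(G)$ onto $\Gamma_q(H)$ and satisfies $\Phi(E(v))=E(\Phi(v))$. Hence $N_G(p)=N_H(q)$. By Step 3 and uniqueness of Haar measure, $N_H(q)=N_G(q)$. Lemma 2 gives $p=q$ or $1/p+1/q=1$. ∎

## 5. Two by-products

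**Intermediate algebras.** The proof establishes the theorem for all norm-closed algebras satisfying (4). They need not be weak\* closed or have a predual.

**Theorem B of [GT1].** Let $1<p<\infty$ with $p\neq2$. The $C_0$ property used for (5) shows that $(c,s)\mapsto c\lambda_p(s)$, extended by $\infty\mapsto0$, is a weak\* continuous injection on the one-point compactification of $\mathbb T\times G$. It is therefore a homeomorphism onto its image. By Lemma 1, the invertible isometries of $CV_p(G)$, with the weak\* topology, form the topological group $\mathbb T\times G$. By (2), their identity component in the norm topology is $\mathbb T$, and the quotient by it is $G$.
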